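\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Diffusion coefficient of the q-boson zero range process\\ without the Bethe ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the formula of Trofimova and Povolotsky for the second cumulant of the particle current in the q-boson zero range process on a ring. The Poisson equation of the process is solved by a regularized trace of $q$-oscillator operators. This expresses the cumulant as a single finite sum of second differences of the stationary current. The known series of double contour integrals is a rearrangement of this sum, with one sign corrected for $q>1$. The Kardar--Parisi--Zhang asymptotics and the crossover to the Edwards--Wilkinson regime then follow from one local limit estimate.
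\end{abstract}

\section{Introduction}

The Kardar--Parisi--Zhang (KPZ) \cite{KPZ} and Edwards--Wilkinson (EW) \cite{EW} universality classes can be told apart by the late time fluctuations of a finite system. For particles hopping on a ring of $N$ sites, the variance of the total number of jumps grows like $\Delta t$. The diffusion coefficient $\Delta$ is of order $N^{3/2}$ in the first class and of order $N$ in the second. It involves correlations at unequal times, so it is known exactly for few models.

Two methods have been used to find it. The first is the matrix product ansatz, applied by Derrida, Evans and Mukamel \cite{DEM} to the totally asymmetric exclusion process and by Derrida and Mallick \cite{DM} to the partially asymmetric one (ASEP). The second is the Bethe ansatz \cite{DL}. Prolhac and Mallick \cite{PM} rederived the ASEP result by a perturbative solution of the TQ-equation, and Prolhac \cite{Pr} treated the higher cumulants. As noted in \cite{PM}, an advantage of this route is that it avoids the $q$-binomial identities needed to evaluate the traces in \cite{DM}.

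For the q-boson zero range process (ZRP) \cite{SW,Po}, the exact diffusion coefficient was found by Trofimova and Povolotsky \cite{TP}, who later treated the avalanche process in the same way \cite{TP2}. Their derivation, the only one we know, starts from the Bethe equations and selects the solution corresponding to the largest eigenvalue. It then solves two orders of the TQ-equation and reduces a series of triple contour integrals to a series of double ones.

Here we prove their formula directly. The argument has three steps: a martingale reduces $\Delta$ to the Poisson equation, one commutation relation solves that equation, and one logarithmic derivative evaluates the resulting trace. It uses no Bethe ansatz, no information about the spectrum and no $q$-binomial identities. Only basic facts about finite Markov chains are taken for granted.

The ingredients have predecessors. Computing $\Delta$ from traces over a quadratic algebra is the idea of \cite{DEM,DM}, which is the work closest to ours in method. Traces of $q$-oscillators also give Baxter operators \cite{LP} and multi-species stationary measures \cite{KM,ANP}. The identity behind Lemma~\ref{lem:poisson} is a periodic relative of the dualities in \cite{BCS,FKZ}, and averaging over an independent stationary copy has a counterpart for the periodic KPZ equation \cite{GK}. The first part of Lemma~\ref{lem:trace} is the known normal ordering of $q$-Hermite polynomials \cite{BKS}. Its second part imitates the operator proof of the strong Szeg\H{o} theorem \cite{Wi}. We prove everything we need from these sources. Our contribution is the explicit solution of the Poisson equation for this model, the short evaluation of the trace, and the resulting finite sum.

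Section~\ref{sec:model} introduces the process and states the main result, and section~\ref{sec:scaling} states its two scaling limits. The main result is proved in section~\ref{sec:exact}. The limits are derived from it in section~\ref{sec:asym}.

\section{The model, its stationary state and the main result}\label{sec:model}

\subsection{Dynamics and current}

Fix $N,p\ge1$ and $q>-1$. A configuration $\n=(n_1,\dots,n_N)$ places $|\n|=p$ particles on the sites of $\mathbb Z/N\mathbb Z$. Site $i$ sends a particle to site $i+1$ at rate $u(n_i)$, where
\[
u(n)=1+q+\dots+q^{n-1},\qquad u(0)=0.
\]
Let $\n^{i,k}$ be obtained from $\n$ by moving a particle from $i$ to $k$. The generator acts on observables by
\[
L\psi(\n)=\sum_{i=1}^N u(n_i)\nabla_i\psi(\n),\qquad \nabla_i\psi(\n)=\psi(\n^{i,i+1})-\psi(\n).
\]
We write $L^*$ for the generator with the same rates and jumps $i\to i-1$. Both chains are finite and irreducible. If $Y_t$ is the number of jumps of the $L$-chain up to time $t$, the mean current $J$ and the diffusion coefficient $\Delta$ are the limits of $\langle Y_t\rangle/t$ and $\operatorname{Var}(Y_t)/t$ as $t\to\infty$.

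\subsection{Stationary state and the exact formula}

Put
\[
f(n)=\frac1{u(1)\cdots u(n)},\qquad F(x)=\sum_{n\ge0}f(n)x^n,\qquad F(x)^N=\sum_r Z_r x^r,
\]
with $f(0)=1$. Thus $Z_r=Z(N,r)$ is the partition function of $r$ particles, and $Z_r=0$ for $r<0$. Let $f(\n)=\prod_i f(n_i)$, and let $\E$ be the average with weights $f(\n)/Z_p$. Since $u(n)f(n)=f(n-1)$,
\begin{equation}\label{shift}
\E\big[u(n_i)\psi(\n^{i,k})\big]=\E\big[u(n_k)\psi(\n)\big].
\end{equation}
Hence $\E L\psi=\E L^*\psi=0$, so the weights are stationary for both chains. The mean current through a bond in the system of $r\ge0$ particles is
\[
j_r=Z_{r-1}/Z_r .
\]
We abbreviate $j=j_p=\E u(n_i)$, so that $J=Nj$.

From now on $q\ne1$ and $\eps=1-q$. The relation $(1-q^n)f(n)=\eps f(n-1)$ and its logarithmic derivative give
\begin{equation}\label{Fg}
F(qx)=(1-\eps x)F(x),\qquad g(x):=\frac{xF'(x)}{F(x)}=\sum_{r\ge1}g_rx^r,\quad g_r=\frac{\eps^r}{1-q^r}.
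\end{equation}
Finally, let
\[
c_k=\frac{1+q^k}{1-q^k},\qquad \phi(y)=\frac Jp\,\frac{F'(y)}{F(y)}-1,\qquad s=q^{\pm1}.
\]
Throughout, upper signs refer to $|q|<1$ and lower signs to $q>1$, so that $|s|<1$.

\begin{result}\label{main}
For all $N,p\ge1$ and $-1<q\neq1$,
\begin{equation}\label{sum}
\Delta=N^2\sum_{k=1}^p c_k\,\frac{Z_{p+k}Z_{p-k}}{Z_p^2}\,\big(2j_p-j_{p+k}-j_{p-k}\big).
\end{equation}
Equivalently,
\begin{equation}\label{int}
\Delta=pJ\pm\frac{2N^2}{Z_p^2}\sum_{i=0}^\infty I_i,
\end{equation}
where
\begin{align*}
I_0&=\oint\frac{dt}{2\pi\ii}\oint\frac{dy}{2\pi\ii}\,\frac{F^N(t)F^N(y)}{t^py^p}\,\frac{\phi(y)}{t-y},\\
I_i&=\oint\frac{dt}{2\pi\ii}\oint\frac{dy}{2\pi\ii}\,\frac{F^N(t)F^N(y)}{t^py^p}\,\frac{s^i\phi(s^iy)+\phi(y)}{t-s^iy},\qquad i\ge1,
\end{align*}
and the contours are small counterclockwise circles around the origin with $|y|<|t|$.
\end{result}

Formula \eqref{int} is Result~1 of \cite{TP}, except that the arXiv text has a plus sign in front of the integrals for $q>1$ as well. The minus sign is necessary. For example, if $N=1$, $p=2$ and $q=2$, then $Y_t$ is a Poisson process and $\Delta=J=3$. Here $Z_2=1/3$ and $\sum_iI_i=1/6$, so \eqref{int} reads $3=6-3$.

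The ASEP formula of \cite{DM,PM} has the same shape as \eqref{sum}. There the $Z_r$ are binomial coefficients, and the second difference of the current is proportional to $k^2$.

\section{KPZ and EW universality}\label{sec:scaling}

Let $N\to\infty$ with $p/N\to\rho\in(0,\infty)$. On the positive part of the disk of convergence of $F$, the function $g$ increases from $0$ to $\infty$. Let $z^*$ be the point there with $g(z^*)=\rho$, and put
\[
h_k=(z\partial_z)^k\ln F(z)\big|_{z=z^*},\qquad \lambda=\frac{d^2z^*}{d\rho^2}=\frac{z^*(h_2-h_3)}{h_2^3}.
\]
For the interface whose slopes are the occupation numbers, $h_2$ is the roughness amplitude and $\lambda$ is the coefficient of the KPZ non-linearity \cite{KMH,TP}.

\begin{result}\label{kpz}
For fixed $-1<q\ne1$,
\begin{equation}\label{kpzlim}
\lim_{N\to\infty}\frac{\Delta}{N^{3/2}}=\frac{\sqrt\pi}{4}\,h_2^{3/2}|\lambda|.
\end{equation}
Moreover,
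\begin{equation}\label{double}
\frac{\Delta}{N^2}=\pm\frac{Z(2N,2p)}{Z(N,p)^2}\left(\frac{Z(N,p-1)}{Z(N,p)}-\frac{Z(2N,2p-1)}{Z(2N,2p)}\right)+O(N^{-3/2}).
\end{equation}
\end{result}

\begin{result}\label{cross}
If $q=e^{-\alpha/\sqrt N}$ with real $\alpha\ne0$, then
\[
\lim_{N\to\infty}\frac\Delta N=\alpha\rho^{3/2}\int_0^\infty x^2e^{-x^2}\coth\Big(\frac{\alpha\sqrt\rho\,x}{2}\Big)\,dx .
\]
\end{result}

These correspond to Results~2 and~3 of \cite{TP}, and the crossover function is that of \cite{DM}. The constant in \eqref{kpzlim} is the one predicted in \cite{TP} from scaling theory. The expression through derivatives of $\phi$ that is also printed there vanishes at $q=0$ and should be replaced by \eqref{kpzlim}.

\section{Derivation of the exact formula}\label{sec:exact}

\subsection{Reduction to the Poisson equation}

The first step is standard.

\begin{lemma}\label{lem:var}
If $L\chi=j-u(n_N)$, then
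\begin{equation}\label{var}
\Delta/N^2=j+2\,\E\big[(u(n_1)-j)\chi\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $y_t$ count the jumps from site $N$ to site $1$. Then $Y_t-Ny_t=\sum_{i=1}^N i\,(n_i(t)-n_i(0))$ is bounded, and
\[
y_t-jt+\chi(\n(t))-\chi(\n(0))
\]
is a martingale. It changes by $\delta_{iN}+\nabla_i\chi$ when a particle leaves site $i$. By ergodicity,
\[
\Delta/N^2=\E\sum_iu(n_i)(\delta_{iN}+\nabla_i\chi)^2 .
\]
Expand the square. The first term gives $j$. By \eqref{shift}, the cross term gives $2\E[(u(n_1)-u(n_N))\chi]$. The last term gives $\E[L(\chi^2)-2\chi L\chi]=2\E[(u(n_N)-j)\chi]$.
\end{proof}

By irreducibility the operator $\E-L$ is invertible for every $q>-1$, and one may take $\chi=(\E-L)^{-1}(u(n_N)-j)$. Hence $\Delta$ is a rational function of $q$ on $(-1,\infty)$. The right side of \eqref{sum} is rational too. It therefore suffices to prove \eqref{sum} for $|q|<1$, which we assume in the next two subsections.

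\subsection{Solution of the Poisson equation}

On the span of vectors $|\ell\rangle$, $\ell\ge0$, define
\[
a|\ell\rangle=\sqrt{1-q^\ell}\,|\ell-1\rangle,\qquad b|\ell\rangle=\sqrt{1-q^{\ell+1}}\,|\ell+1\rangle,\qquad K|\ell\rangle=q^\ell|\ell\rangle .
\]
Then $b$ is the transpose of $a$, and $ba=1-K$. For $n\ge1$ we have $ab^n=b^{n-1}(1-q^nK)$ and $b^na=b^{n-1}(1-K)$. Subtracting, and then transposing, gives
\begin{equation}\label{comm}
[a,b^n]=\eps u(n)\,b^{n-1}K,\qquad [a^n,b]=\eps u(n)\,Ka^{n-1}.
\end{equation}

Call a word in $a$ and $b$ \emph{balanced} if it contains both letters equally often. The diagonal entries $W_{\ell\ell}$ of a balanced word converge geometrically to $1$, and those of any other word vanish. For a linear combination $W$ of words we can therefore define
\[
\tr W=\sum_{\ell\ge0}\Big(W_{\ell\ell}-\lim_{k\to\infty}W_{kk}\Big).
\]
This functional is linear and invariant under transposition. It vanishes on unbalanced words and on the identity. It is cyclic up to a constant: when the words involved are balanced,
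\begin{equation}\label{cyc}
\tr(Wa)=\tr(aW)-1,\qquad \tr(bW)=\tr(Wb)-1 .
\end{equation}
Indeed, $(Wa)_{00}=0$ and $(Wa)_{\ell+1,\ell+1}=(aW)_{\ell\ell}$, which proves the first identity. The second is its transpose.

To two configurations $\n$ and $\m$ we attach the word
\[
W(\n,\m)=b^{n_1}a^{m_1}\,b^{n_2}a^{m_2}\cdots b^{n_N}a^{m_N}.
\]

\begin{lemma}\label{lem:poisson}
The function $\chi(\n)=Z_p^{-1}\sum_{|\m|=p}f(\m)\tr W(\n,\m)$ solves $L\chi=j-u(n_N)$.
\end{lemma}

\begin{proof}
A jump $i\to i+1$ in $\n$ moves one letter $b$ from the block $b^{n_i}a^{m_i}$ to the position just after that block. A jump $i\to i-1$ in $\m$ moves one letter $a$ from the same block to the position just before it. By \eqref{comm} the two changes, multiplied by their rates, are equal:
\[
u(n_i)\,b^{n_i-1}[a^{m_i},b]=\eps u(n_i)u(m_i)\,b^{n_i-1}Ka^{m_i-1}=u(m_i)\,[a,b^{n_i}]\,a^{m_i-1}.
\]
If $n_im_i=0$, all three expressions are read as zero.

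The jumps between sites $N$ and $1$ need one correction, because the moved letter belongs at the opposite end of the word. By \eqref{cyc}, carrying it there lowers the trace by $1$. These jumps have rates $u(n_N)$ and $u(m_1)$. Summing over $i$, we obtain
\[
L_{\n}\tr W(\n,\m)+u(n_N)=L^*_{\m}\tr W(\n,\m)+u(m_1).
\]
Now average over $\m$, using $\E L^*\psi=0$ and $\E u(m_1)=j$.
\end{proof}

\subsection{Summation over configurations}

The averages in \eqref{var} are generated by the formal power series
\[
T(x)=F(xb)F(xa).
\]
Let $X=a+b$. A Laurent polynomial $P(w)$ invariant under $w\mapsto1/w$ is a polynomial in $w+1/w$. Denote by $\{P\}$ the operator obtained by substituting $X$ for $w+1/w$. The map $P\mapsto\{P\}$ is a ring homomorphism, and we apply it to series in $x$ coefficientwise.

\begin{lemma}\label{lem:trace}
We have $T(x)=\{F(xw)F(x/w)\}$, and $\tr\{w^{2k}+w^{-2k}\}=-c_k$ for $k\ge1$.
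\end{lemma}

\begin{proof}
Since $K=1-ba$, the first relation in \eqref{comm} reads $ab^n=q^nb^na+\eps u(n)b^{n-1}$. Multiplying by $f(n)x^n$ and summing gives $F(qxb)\,a=(a-\eps x)F(xb)$. Together with \eqref{Fg} this yields
\[
T(qx)=F(qxb)(1-\eps xa)F(xa)=\big[1-\eps xb-\eps x(a-\eps x)\big]T(x)=(1-\eps xX+\eps^2x^2)\,T(x).
\]
This equation and $T(0)=1$ determine the coefficients of $T$ recursively. By \eqref{Fg}, the series $\{F(xw)F(x/w)\}$ satisfies the same two conditions. This proves the first claim.

Next compute $T^{-1}x\partial_xT$ from the two expressions for $T$:
\[
\{g(xw)+g(x/w)\}=F(xa)^{-1}g(xb)F(xa)+g(xa).
\]
Write $1/F(x)=\sum_n\tilde f(n)x^n$ and take the trace of the coefficient of $x^{2k}$. Only balanced words contribute on the right, so
\[
g_{2k}\tr\{w^{2k}+w^{-2k}\}=g_k\sum_{m=0}^k\tilde f(k-m)f(m)\tr(a^{k-m}b^ka^m).
\]
By \eqref{cyc}, the last trace is $\tr(a^kb^k)-m$. The sums $\sum_m\tilde f(k-m)f(m)$ and $\sum_m m\tilde f(k-m)f(m)$ are the coefficients of $x^k$ in $F/F$ and $xF'/F$, namely $0$ and $g_k$. So the right side equals $-g_k^2$. Finally, $g_k^2/g_{2k}=c_k$.
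\end{proof}

\begin{proof}[Proof of \eqref{sum}]
Let $\Theta_r$ be the coefficient of $x^r$ in $T(x)^N$. By the definition of $T$ and by Lemma~\ref{lem:trace},
\begin{equation}\label{theta}
\Theta_r=\sum_{|\n|+|\m|=r}f(\n)f(\m)W(\n,\m)=\Big\{\sum_lZ_lZ_{r-l}\,w^{2l-r}\Big\}.
\end{equation}
Unbalanced words have zero trace, and $u(n_1)f(n_1)=f(n_1-1)$. The first expression in \eqref{theta} therefore gives
\[
Z_p^2\,\E\chi=\tr\Theta_{2p},\qquad Z_p^2\,\E[u(n_1)\chi]=\tr(b\,\Theta_{2p-1}).
\]
The operator $\Theta_{2p-1}$ is symmetric, being a polynomial in $X$. Its words with $p$ letters $b$ have total weight $Z_pZ_{p-1}=jZ_p^2$. Transposition and \eqref{cyc} give
\[
\tr(b\,\Theta_{2p-1})=\tr(\Theta_{2p-1}a)=\tr(a\,\Theta_{2p-1})-jZ_p^2 .
\]
Hence $2\tr(b\,\Theta_{2p-1})=\tr(X\Theta_{2p-1})-jZ_p^2$, and \eqref{var} becomes
\[
Z_p^2\,\Delta/N^2=\tr\big(X\Theta_{2p-1}-2j\,\Theta_{2p}\big).
\]
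By the second expression in \eqref{theta},
\[
X\Theta_{2p-1}-2j\,\Theta_{2p}=\Big\{\sum_{|k|\le p}Z_{p+k}Z_{p-k}\,(j_{p+k}+j_{p-k}-2j)\,w^{2k}\Big\}.
\]
The term $k=0$ vanishes. Pairing $k$ with $-k$ and applying Lemma~\ref{lem:trace} gives \eqref{sum}.
\end{proof}

\subsection{Contour integral form}

We now allow any $-1<q\neq1$ and show that \eqref{int} is a rearrangement of \eqref{sum}. Write $y\phi(y)=\sum_{m\ge1}\phi_my^m$, so that $\phi_m=Jg_m/p-\delta_{m1}$. The identity $NgF^N=x\partial_xF^N$ says that
\begin{equation}\label{euler}
N\sum_mg_mZ_{r-m}=rZ_r .
\end{equation}
It follows that
\[
D_r:=\sum_m\phi_mZ_{r-m}=\frac{rj}{p}Z_r-Z_{r-1},\qquad D_p=0,
\]
and \eqref{sum} takes the form
\begin{equation}\label{sumD}
Z_p^2\,\Delta/N^2=\sum_{k\ge1}c_k\big(Z_{p+k}D_{p-k}+Z_{p-k}D_{p+k}\big).
\end{equation}

For $k\ge0$ and $m\ge1$ put $A_{km}=\phi_mZ_{p+k}Z_{p-k-m}$. Only finitely many of these numbers are non-zero, and $\sum_mA_{0m}=Z_pD_p=0$. Expanding the integrands in powers of $y/t$ gives
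\[
I_0=\sum_{k,m}A_{km},\qquad I_i=\sum_{k,m}\big(s^{i(k+m)}+s^{ik}\big)A_{km}\quad(i\ge1).
\]
Sum over $i$, using $2/(1-s^k)=1\pm c_k$ and $2s^k/(1-s^k)=-1\pm c_k$ for $k\ge1$. The constants $1$ and $-1$ cancel because $\sum_mA_{0m}=0$. What remains is
\begin{align*}
\pm2\sum_{i\ge0}I_i&=\sum_{k\ge1,\,m}c_kA_{km}+\sum_{k\ge0,\,m}c_{k+m}A_{km}\\
&=\sum_{k\ge1}c_k\Big(Z_{p+k}D_{p-k}+Z_{p-k}\sum_{m=1}^k\phi_mZ_{p+k-m}\Big).
\end{align*}
This differs from \eqref{sumD} only by the missing terms $m=k+l$, $l\ge1$, of the inner sum. Symmetrize these in $k$ and $l$, and use $\frac12(c_k+c_l)g_{k+l}=g_kg_l$ and \eqref{euler}. Their total is
\[
\frac Jp\sum_{k,l\ge1}c_k\,g_{k+l}Z_{p-k}Z_{p-l}=\frac Jp\Big(\sum_kg_kZ_{p-k}\Big)^2=pJ\,\frac{Z_p^2}{N^2}.
\]
This proves \eqref{int} and completes the proof of Result~\ref{main}.\qed

\section{Asymptotic analysis}\label{sec:asym}

We treat Results~\ref{kpz} and~\ref{cross} together. Constants $C,C'>0$ do not depend on $N$ or $k$.

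\subsection{Removing the linear part of the current}

Let $\xi$ be a random variable with law $f(n)z^n/F(z)$, where $z$ is chosen so that $\langle\xi\rangle=p/N$. Write $u(n)=n-\eps v(n)$, where $v(n)=\sum_{i<n}u(i)$. In both regimes the law of $\xi$ converges to a law with full support. In the crossover regime the limit is Poisson with mean $\rho$, since $F(x)\to e^x$ locally uniformly.

All joint moments of $\xi$ and $v(\xi)$ converge as well. For fixed $|q|<1$, this holds because $v(n)=O(n)$ and the tails of $\xi$ are uniformly exponential. In the other cases $v(n)\le C^n$, and every exponential moment of $\xi$ stays bounded.

Let $V=v(\xi)-\beta_0-\beta_1\xi$, with $\beta_0$ and $\beta_1$ fixed by $\langle V\rangle=\langle V\xi\rangle=0$, and put
\[
\kappa=\lim_{N\to\infty}\big\langle V(\xi-p/N)^2\big\rangle .
\]
For fixed $q$, the identity $\langle u(\xi)\psi(\xi)\rangle=z\langle\psi(\xi+1)\rangle$ gives $\eps V=z+z(\xi-p/N)/\operatorname{Var}\xi-u(\xi)$, and then
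\begin{equation}\label{kappa}
\eps\kappa=z^*(h_3/h_2-1)=-\lambda h_2^2 .
\end{equation}
In the crossover regime $v(n)\to n(n-1)/2$, so $V\to\frac12[(\xi-\rho)^2-\xi]$ and $\kappa=\rho^2$.

Take $N$ independent copies $(\xi_i,V_i)$ of $(\xi,V)$, and set
\[
S=\sum_i\xi_i-p,\qquad \sigma^2=N\operatorname{Var}\xi,\qquad P_k=\langle\mathbf 1_{S=k}\rangle,\qquad Q_k=\langle V_1\mathbf 1_{S=k}\rangle .
\]
Then $P_k=Z_{p+k}z^{p+k}/F(z)^N$. Given $S=k$, the $\xi_i$ form a stationary configuration of $p+k$ particles. Hence $j_{p+k}+\eps Q_k/P_k$ is an affine function of $k$ for $k\ge-p$. Its second difference vanishes, so \eqref{sum} becomes
\begin{equation}\label{prob}
\Delta=\frac{\eps N^2}{\sigma^3P_0^2}\sum_{k\ne0}P_{-k}\,c_{|k|}B_k,\qquad B_k=\sigma^3\Big(Q_k-\frac{Q_0}{P_0}P_k\Big).
\end{equation}

\subsection{The two limits}

Let $\omega(\theta)=\langle e^{\ii\theta(\xi-p/N)}\rangle$ and $\eta(\theta)=\langle Ve^{\ii\theta(\xi-p/N)}\rangle$. By Fourier inversion,
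\[
P_k=\int_{-\pi}^\pi\omega^Ne^{-\ii k\theta}\frac{d\theta}{2\pi},\qquad Q_k=\int_{-\pi}^\pi\eta\,\omega^{N-1}e^{-\ii k\theta}\frac{d\theta}{2\pi}.
\]
The probabilities of $\xi=0$ and $\xi=1$ are bounded below, so $|\omega(\theta)|\le e^{-C'\theta^2}$ on $[-\pi,\pi]$. This holds for negative $q$ too. By the choice of $V$, we have $|\eta(\theta)|\le C\theta^2$ and $\sigma^2\eta(\theta/\sigma)\to-\kappa\theta^2/2$. Also $\omega(\theta/\sigma)^N\to e^{-\theta^2/2}$.

Put $x=k/\sigma$ and $\gamma(x)=e^{-x^2/2}/\sqrt{2\pi}$. After rescaling $\theta$ by $\sigma$, dominated convergence gives, uniformly in $k$,
\[
\sigma P_k=\gamma(x)+o(1),\qquad \sigma^3Q_k=\tfrac\kappa2(x^2-1)\gamma(x)+o(1).
\]
The same bounds and $|e^{-\ii k\theta}-1|\le|k\theta|$ give $\sigma|P_k-P_0|+\sigma^3|Q_k-Q_0|\le C|x|$. Therefore
\begin{equation}\label{B}
B_k=\tfrac\kappa2x^2\gamma(x)+o(1),\qquad |B_k|\le C\min(1,|x|).
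\end{equation}

In both regimes $|c_{|k|}|\le C(1+1/|x|)$, so $c_{|k|}B_k$ is uniformly bounded. Moreover, $c_{|k|}-c(|x|)\to0$ uniformly for $x$ in compact sets not containing $0$. Here $c=\pm1$ for fixed $q$, and $c(x)=\coth(\alpha\sqrt\rho\,x/2)$ in the crossover regime. The sum in \eqref{prob} is an average over $S/\sigma$, whose law tends to the standard normal one. Since $\sigma^2P_0^2\to1/(2\pi)$, we conclude that
\[
\lim_{N\to\infty}\frac{\sigma\Delta}{\eps N^2}=\kappa\int_0^\infty c(x)\,x^2e^{-x^2}dx .
\]

In the crossover regime $\eps\sqrt N\to\alpha$, $\sigma^2/N\to\rho$ and $\kappa=\rho^2$. This proves Result~\ref{cross}.

For fixed $q$ we have $\sigma^2/N\to h_2$, and the integral equals $\pm\sqrt\pi/4$. By \eqref{kappa}, $\Delta/N^{3/2}\to\mp\sqrt\pi\,\lambda h_2^{3/2}/4$. This is \eqref{kpzlim}, because $\Delta\ge0$.

Finally, for fixed $q$ we have $c_k=\pm1+O(|s|^k)$. By \eqref{B} and $P_k\le C/\sigma$, replacing $c_{|k|}$ by $\pm1$ in \eqref{prob} changes $\Delta$ by $O(N^2\sigma^{-3})=O(\sqrt N)$. With this replacement, \eqref{sum} becomes a convolution and equals
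\[
\pm\frac{N^2}{Z_p^2}\big(jZ(2N,2p)-Z(2N,2p-1)\big).
\]
This proves \eqref{double}.\qed

\section{Conclusion}

We have derived the exact diffusion coefficient of the q-boson ZRP from an explicit solution of its Poisson equation. The special form of the rates enters through the commutator \eqref{comm}. The coefficients $(1+q^k)/(1-q^k)$, familiar from the ASEP, appear as regularized traces of Chebyshev polynomials in $a+b$.

The argument is specific to the second cumulant, whereas the TQ-equation in principle gives all of them. It would be interesting to know whether the same trace reaches the higher cumulants, and whether \eqref{sum} extends to other integrable models with a factorized stationary state, such as the q-Hahn process.

\end{document}
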